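\documentclass{ws-procs975x65}

\usepackage{amsmath,amssymb}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Exact spin gauge symmetry and canonical variables in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamiltonian models of spinning compact binaries need canonical variables, which are reached by shifting the center of each body. In special relativity this shift is a gauge transformation generated by a spin supplementary condition. In a general spacetime, a shift preserving the canonical kinetic term was known only to quadratic order in spin. It is shown that, with this kinetic term, the special relativistic constraint is first class only if spacetime is flat. The symmetry is restored exactly when the mass in the constraint is replaced by a scalar computed from a single Jacobi field, and this replacement is locally unique. The construction holds for arbitrary multipoles and for any metric obeying an explicit curvature bound. Fixing the gauge gives a test-body Hamiltonian with exactly canonical brackets. The couplings induced by the shift are worked out completely through quartic order in spin, and to all orders in spin at linear order in curvature.
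\end{abstract}

\bodymatter

\section{Spin Gauges and Canonical Variables Beyond Quadratic Order}

Many models for the gravitational waves from compact binaries are built on a Hamiltonian for positions, momenta, and spins with canonical Poisson brackets. In the post-Newtonian (PN) approximation, the conservative spin effects reviewed at 4PN order by Steinhoff\cite{Source} have since been extended to 5PN order.\cite{Mandal,LeviYin} Less is known about canonical variables in a strong field. The difficulty is that the multipoles of a body refer to its rest-frame center of mass, while the canonical position is a different center.

Steinhoff proposed to treat the choice of center, and hence of the spin supplementary condition (SSC), as a gauge freedom.\cite{Source,SteinhoffGauge} In special relativity the generator is the first-class constraint
\begin{equation}\label{flat}
S_{\mu\nu}\left(p^\nu+\sqrt{-p^2}\,\Lambda_0{}^\nu\right)=0 ,
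\end{equation}
where $\Lambda_0$ is the time direction of the body-fixed frame. The following table shows how far this idea and the related Hamiltonian descriptions have been carried, by order in the spin S:
\begin{center}
\begin{tabular}{lccc}
 & S & S$^2$ & all orders \\ \hline
flat spacetime & & & G\cite{SteinhoffGauge} C\cite{Pryce,HansonRegge} \\[0.7ex]
linearized gravity & & & C\cite{VinesSteinhoff,Chung} \\[0.7ex]
arbitrary metric & C\cite{Barausse} & G\cite{Vines} C\cite{Vines} & N\cite{Kunzle,LeviSteinhoff,KimLee,Ramond} \\
 & & & \textbf{G C (this paper)}
\end{tabular}
\end{center}
The letter G marks a gauge symmetry that moves the worldline in an action with the canonical kinetic term. C marks canonical variables with the SSC eliminated, and N marks formulations with a modified kinetic term or noncanonical brackets.

Several exact formulations of type N are available. The action of Levi and Steinhoff\cite{LeviSteinhoff} stays on the rest-frame worldline and contains a derivative of the momentum. Kim and Lee\cite{KimLee} recently constructed spin gauge invariant couplings to all orders. They define the kinetic term at the invariant center and return to the gauge-dependent center along a geodesic, which produces additional curvature terms. Ramond\cite{Ramond} gave a Hamiltonian for all conservative multipoles, with curvature-dependent Dirac brackets. Canonical coordinates are known before the SSC is eliminated,\cite{WSL} and the problem of finding them afterwards is discussed in Ref.~\refcite{Witzany}. The theorems of Darboux and Gotay\cite{Gotay} give local canonical coordinates and first-class embeddings in the abstract, but they do not supply a covariant formula or an SSC.

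The closest earlier result is that of Vines, Kunst, Steinhoff, and Hinderer,\cite{Vines} which holds up to errors of order S$^3$. Two of their ideas are used here. The center is shifted along a geodesic, and momentum and spin are carried along it by the Mathisson--Papapetrou equations, a property they noticed at order S$^2$. The relation between these equations and geodesic deviation goes back to Dixon.\cite{Dixon} The new step is to fix the length of the shift by demanding that the spatial spin keep its magnitude. With a matching transformation of the body-fixed frame, the error then vanishes identically.

\section{Spin Gauge Symmetry in an Arbitrary Spacetime}

The signature is $(-,+,+,+)$ and $2\nabla_{[\alpha}\nabla_{\beta]}v^\mu=R^\mu{}_{\nu\alpha\beta}v^\nu$. The metric is smooth, and no field equation is assumed. For vectors $a,b$ and bivectors $X,Z$, write
\begin{equation}
(a\wedge b)^{\mu\nu}=2a^{[\mu}b^{\nu]},\quad
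(X\cdot a)^\mu=X^{\mu\nu}a_\nu,\quad
\langle X,Z\rangle=\tfrac14R_{\mu\nu\alpha\beta}X^{\mu\nu}Z^{\alpha\beta}.
\end{equation}
Tensors at different points of a geodesic are compared by parallel transport, which is left implicit.

The 20-dimensional phase space $\Gamma$ consists of a position $z$, a momentum $p$, a spin bivector $S$, and an oriented, time-oriented orthonormal frame $\Lambda_A$, with $A=(0,I)$. It is the cotangent bundle of the frame bundle. The canonical kinetic term is its canonical one-form
\begin{equation}\label{theta}
\theta=p_\mu\,dz^\mu+\tfrac12S_{\mu\nu}\Lambda_A{}^\mu D\Lambda^{A\nu}.
\end{equation}
Variables at the rest-frame center carry a tilde. They lie on the 14-dimensional surface $\Sigma\subset\Gamma$ on which $\tilde p$ is future timelike and
\begin{equation}
\tilde S\cdot\tilde p=0,\qquad \tilde\Lambda_0=u\equiv\tilde p/\tilde m,\qquad
\tilde m^2=-\tilde p^2,\qquad s^2\equiv\tfrac12\tilde S_{\mu\nu}\tilde S^{\mu\nu}>0 .
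\end{equation}
The body is defined by the usual action for paths in $\Sigma$,\cite{HansonRegge,LeviSteinhoff,Vines}
\begin{equation}\label{covaction}
\tilde I=\int\left[\theta|_\Sigma-\frac\lambda2\left(\tilde p^2+\tilde\M^2\right)d\sigma\right].
\end{equation}
Here $\lambda$ is a multiplier. The function $\tilde\M$ on $\Sigma$ contains all multipole couplings and is left arbitrary.

The range of $\tilde S$ is a spacelike plane orthogonal to $u$, called the spin plane. Along a geodesic with unit tangent $e$, define the tidal operator $(\Rop v)^\mu=R^\mu{}_{\nu\alpha\beta}e^\nu v^\alpha e^\beta$. It is assumed that the geodesics leaving $\tilde z$ in the spin plane exist up to length $2s/\tilde m$, and that on them
\begin{equation}\label{bound}
\|\Rop\|<\frac{\tilde m^2}{20\,s^2}.
\end{equation}
Vector norms are Euclidean norms in the transported rest frame, and $\|\cdot\|$ is the corresponding operator norm. Thus the curvature radius must exceed about $4.5\,s/\tilde m$. Let $\mathcal D$ be the 17-dimensional space of pairs formed by such a point of $\Sigma$ and an arbitrary future unit timelike vector $n$ at $\tilde z$. This vector will be the gauge variable. Three statements are proved below.

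\begin{itemize}
\item[(I)] \emph{Existence.} There is an explicit immersion $\Phi:\mathcal D\to\Gamma$, equal to the identity for $n=u$, such that
\begin{equation}\label{main}
\Phi^*\theta=\theta|_\Sigma .
\end{equation}
Its image is locally the surface
\begin{equation}\label{constraint}
\mathcal C_\mu\equiv S_{\mu\nu}\left(p^\nu+\mm\,\Lambda_0{}^\nu\right)=0 ,
\end{equation}
with the positive scalar $\mm$ of Eq.~\eqref{mdef}. This constraint is first class and generates the changes of $n$.

\item[(II)] \emph{Uniqueness.} Suppose that a constraint of the form \eqref{constraint}, with any smooth positive function in place of $\mm$, is first class near a point of $\Sigma$ obeying \eqref{bound}. Near that point, the function then equals $\mm$ on the constraint surface. In particular, Eq.~\eqref{flat} is first class for the brackets of $\theta$ over a region of spacetime only if the region is flat.

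\item[(III)] \emph{Canonical variables.} Let $E_a$ be an oriented, time-oriented tetrad field. On any compact set of positions and future timelike momenta, the gauge $\Lambda_0=E_0(z)$ can be imposed for sufficiently small spin. It gives a position, a momentum, and a spin with exactly canonical brackets.
\end{itemize}

\subsection{The shift of the center}

Choose an orthonormal basis $e,f$ of the spin plane with
\begin{equation}
\tilde S=s\,e\wedge f,\qquad e\cdot n=0,\qquad f\cdot n\le0 .
\end{equation}
It is unique unless $\tilde S\cdot n=s(f\cdot n)e$ vanishes. Follow the geodesic from $\tilde z$ with tangent $e$, and let a prime denote the covariant derivative with respect to its length $r$. Transport momentum and spin by
\begin{equation}\label{MP}
p'^{\mu}=-\tfrac12R^\mu{}_{\nu\alpha\beta}e^\nu S^{\alpha\beta},\qquad S'=p\wedge e .
\end{equation}
Substitution shows that the solution is given by one Jacobi field $Y$,
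\begin{equation}\label{jacobi}
S=e\wedge Y,\quad p=-Y',\quad Y''=-\Rop Y,\quad Y(0)=sf,\quad Y'(0)=-\tilde p .
\end{equation}
Both $Y$ and $p$ stay orthogonal to $e$. Define
\begin{equation}\label{Delta}
\Delta(r)=\sqrt{s^2-Y^2},\qquad
W\equiv\tfrac12(\Delta^2)''=-p^2+\langle S,S\rangle .
\end{equation}
The new center is $z=\exp_{\tilde z}(re)$, where $r$ solves
\begin{equation}\label{shift}
h(r)\equiv\Delta(r)+Y(r)\cdot n=0 .
\end{equation}

This equation has exactly one root in $0\le r<2s/\tilde m$. To see this, use units with $s=\tilde m=1$ and write $Y=f-ru+y$. Let $Y_{\max}$ be the maximum of $|Y|$ on $[0,2]$. Integrating $y''=-\Rop Y$ gives $|y|,|y'|\le Y_{\max}/10$. Hence $Y_{\max}\le\sqrt5+Y_{\max}/10$, so that
\begin{equation}\label{est}
Y_{\max}<\tfrac52,\qquad |y|<\tfrac14,\qquad |y'|<\tfrac14 .
\end{equation}
It follows that $p=u-y'$ is future timelike with $-p^2>1/2$, and that $Y(2)$ is past timelike. Moreover,
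\[
W=-p^2+Y\cdot\Rop Y>\tfrac12-\tfrac5{16}>0 .
\]
Since $s^2-Y^2$ and its derivative vanish at $r=0$, the function $\Delta$ is real, with $\Delta'>0$ and $\Delta'(0)=\sqrt{W(0)}$. Now $h(0)=f\cdot n\le0$, $h(2)>0$, and $h'=\Delta'-p\cdot n>0$, which proves the claim.

The new momentum and spin are those of Eq.~\eqref{jacobi} at the root. There the vector
\begin{equation}\label{fhat}
\hat f=(Y-\Delta\,n)/s
\end{equation}
has unit length and is orthogonal to $e$ and $n$, by Eqs.~\eqref{Delta} and \eqref{shift}. Let $L$ be the proper Lorentz transformation taking $(u,e,f)$ to $(n,e,\hat f)$, and set $\Lambda_A=L\tilde\Lambda_A$. This defines $\Phi$. If $\tilde S\cdot n=0$, then $r=0$ and $L$ fixes the spin plane, so the choice of $e$ does not matter.

By construction $\Lambda_0=n$ and $S=s\,e\wedge\hat f+\Delta\,e\wedge n$. The spatial body-fixed components of the spin are therefore unchanged, $S_{IJ}=\tilde S_{IJ}$. Also,
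\begin{equation}\label{dipoles}
S\cdot\Lambda_0=-\Delta\,e,\qquad S\cdot p=-(Y\cdot Y')\,e=\Delta\Delta'\,e .
\end{equation}
Hence the constraint \eqref{constraint} holds with
\begin{equation}\label{mdef}
\mm=\Delta'(r).
\end{equation}
In flat spacetime $\Delta=\tilde m r$ and $p=\tilde p$, which gives back Eq.~\eqref{flat}.

\subsection{Smoothness}\label{smooth}

The direction $e$ is singular at $\tilde S\cdot n=0$, but $\Phi$ is not. Write the shift as $\xi=re=-q\,\tilde S\cdot n$ with a scalar $q$. Equation \eqref{MP} along $\exp_{\tilde z}(\tau\xi)$, $0\le\tau\le1$, is a linear system that depends smoothly on $\xi$. Let $\bar p$ be the average of $p$ over this segment, so that $Y=sf-r\bar p$. Then
\[
\Delta^2=-r^2\bar p^2-2sf\cdot(Y-sf).
\]
Apply Taylor's formula to the last term, using $f\cdot Y'(0)=0$ and $sf\cdot Y''=-\langle\tilde S,S\rangle$. This gives $\Delta=r\bar\mm$, where
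\begin{equation}\label{mbar}
\bar\mm^2=-\bar p^2+2\int_0^1(1-\tau)\,\langle\tilde S,S(\tau)\rangle\,d\tau
\end{equation}
is smooth and positive. The curvature is evaluated at the point $\tau$ of the segment. Equation \eqref{shift} becomes
\begin{equation}\label{qeq}
q\,(\bar\mm-\bar p\cdot n)=1 .
\end{equation}
For $\tilde S\cdot n\ne0$, the $q$-derivative of the left side is $h'>0$. For $\tilde S\cdot n=0$, the left side is linear in $q$ with positive slope. By the implicit function theorem, $q$ is smooth on $\mathcal D$. So are $z$, $p$, $S$, and $\mm=\partial(q\bar\mm)/\partial q$. Finally, $L$ is fixed by $Lu=n$ and by its action on vectors $v$ in the spin plane,
\begin{equation}
Lv=v+q\,(v\cdot n)(\bar p+\bar\mm\,n),
\end{equation}
which is checked on $v=e$ and $v=f$. Thus $L$ is smooth as well.

\subsection{Invariance of the kinetic term}

By continuity, it suffices to prove Eq.~\eqref{main} where $\tilde S\cdot n\ne0$. For a spin of the form $e\wedge Y$, with $e=e^A\Lambda_A$, Eq.~\eqref{theta} reads
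\begin{equation}\label{split}
\theta=p\cdot dz+Y\cdot De-Y_A\,de^A .
\end{equation}
This applies at both ends of the segment. At both ends $e^0=0$. The spatial components $e^I$ and $Y_I$ agree at the two ends, by Eq.~\eqref{fhat} and the definition of $L$. The last term is therefore the same at $z$ and at $\tilde z$.

Now consider any variation in $\mathcal D$. At fixed $r$, it displaces the geodesic by a Jacobi field $J$ and changes its tangent by $J'$. The first two terms of Eq.~\eqref{split} become
\begin{equation}
p\cdot J+Y\cdot J'=Y\cdot J'-Y'\cdot J .
\end{equation}
This is the Wronskian of two Jacobi fields. It is independent of $r$ because $\Rop$ is symmetric. The variation of the length of the segment adds $(p\cdot e+Y\cdot e')\,\delta r$, which vanishes. This proves Eq.~\eqref{main}.

\subsection{The gauge invariant action}

The next step is to show that $(z,p,\Lambda,S_{IJ})$ are local coordinates on $\mathcal D$. Their number is 17, so it is enough to show that a variation which leaves them fixed is zero. In the body-fixed frame, the constraint is equivalent to
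\begin{equation}\label{solve}
S_{I0}\,(p^0+\mm)+S_{IJ}\,p^J=0 .
\end{equation}
Such a variation thus has $\delta S_{I0}$ proportional to $S_{I0}=-\Delta\,e_I$.

If $\Delta=0$, then $\delta S_{I0}=0$, and $S\cdot\Lambda_0=-\bar\mm\,\xi$ gives $\delta\xi=0$. Since $\xi$ vanishes too, the variations of $(\tilde z,\tilde p,\tilde S,n)$ equal those of $(z,p,S,\Lambda_0)$ and are zero.

If $\Delta>0$, the variation preserves $e$ at $z$, and hence the geodesic. It changes $Y$ by a Jacobi field with $\delta Y=n\,\delta\Delta$ and $\delta Y'=0$ at $z$. The maximum of $Y^2$ is $s^2=S_{IJ}S_{IJ}/2$, which is fixed, so $f\cdot\delta Y=0$ at $\tilde z$. Let $X$ be the Jacobi field with $X(0)=0$ and $X'(0)=f$. Its Wronskian with $\delta Y$ gives
\begin{equation}\label{wr2}
\left(X'(r)\cdot n\right)\delta\Delta=0 .
\end{equation}
In the units of Eq.~\eqref{est}, the number $c=\sup|X|/r$ obeys $c\le1+c/30$. Therefore $|X'-f|\le cr^2/40<r/10$. On the other hand, $-p\cdot n\ge(1/\sqrt2-1/4)|n|>|n|/3$, so
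\[
-f\cdot n=h(r)-h(0)>r|n|/3 .
\]
Together these give $X'(r)\cdot n<0$, and Eq.~\eqref{wr2} forces $\delta\Delta=0$. Thus $\delta Y=0$ along the geodesic. The point $\tilde z$ is the nondegenerate maximum of $Y^2$, so it does not move, and $\tilde p$, $\tilde S$, and $n$ do not change.

In both cases $\tilde\Lambda=L^{-1}\Lambda$ is then fixed as well. Hence $\Phi$ is an immersion. Its image is locally the graph \eqref{solve}, with $\mm$ regarded as a function of $(z,p,\Lambda,S_{IJ})$.

The tangent space of the image has codimension three, so its symplectic complement is three-dimensional. This complement is spanned by the Hamiltonian vector fields of the constraints. By Eq.~\eqref{main}, it contains the three tangent directions obtained by varying $n$, and so it consists of exactly these. The constraints therefore generate the changes of $n$ and preserve their own surface, which means that they are first class. This completes the proof of (I).

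The action on an arbitrary center is now
\begin{equation}\label{action}
I=\int\left[\theta-\chi^\mu\mathcal C_\mu\,d\sigma-\frac\lambda2\left(p^2+\M^2\right)d\sigma\right],
\qquad \M^2=\tilde\M^2+\tilde p^2-p^2 .
\end{equation}
Once the multiplier $\chi^\mu$ has imposed the constraint, $I$ equals $\tilde I$ for every function $n(\sigma)$. An arbitrary change of this function is thus an exact gauge symmetry, and in general it moves the worldline $z(\sigma)$. No derivative of the momentum appears.

\subsection{Uniqueness of the constraint}

Let $\mm_1$ be a smooth positive function near a point of $\Sigma$ obeying \eqref{bound}, and suppose that $S\cdot(p+\mm_1\Lambda_0)=0$ is first class there. This is a regular surface of codimension three, since near $\Sigma$ it can be solved for $S_{I0}$. Contracting the constraint with $-\Lambda_0$ gives the function
\begin{equation}
G=p_\mu S^{\mu\nu}\Lambda_{0\nu},
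\end{equation}
whose flow must preserve the surface. The point of this choice is that $G$ does not contain $\mm_1$.

Put $w=S\cdot\Lambda_0$, and denote the covariant derivative along the flow by a dot. Varying $\int(\theta-G\,d\tau)$ gives
\begin{equation}\label{flow}
\begin{aligned}
\dot z&=w,& \dot\Lambda_A&=(\Lambda_A\cdot p)\Lambda_0-(\Lambda_A\cdot\Lambda_0)\,p,\\
\dot S&=p\wedge w,\qquad& \dot p^\mu&=-\tfrac12R^\mu{}_{\nu\alpha\beta}w^\nu S^{\alpha\beta}.
\end{aligned}
\end{equation}
It follows that $\dot w=S\cdot p$ and that $\frac12S_{\mu\nu}S^{\mu\nu}+w^2$ is conserved. On the constraint surface,
\begin{equation}
\dot w=-\mm_1w .
\end{equation}
So $z$ moves along a geodesic with exponentially decreasing speed, while $p$ and $S$ obey the transport law \eqref{MP}. Their total changes are of the order of the initial $|w|$. The rapidity $\psi$ between $\Lambda_0$ and $p$ satisfies $\dot\psi\le-\sqrt{-p^2}\,\sinh\psi+O(|w|)$, and $\dot\Lambda_A=O(\psi)$. An orbit starting close enough to the chosen point therefore stays close to it and converges to a point of $\Sigma$. Label this limit by tildes.

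Take a starting point with $w\ne0$, and put $e=-w/\sqrt{w^2}$. The bivector $S$ annihilates a timelike vector and has $w$ in its range, so $S=e\wedge Y$ with $Y\cdot e=0$. Further, $e\cdot\Lambda_0=0$ by antisymmetry, and $e\cdot p=0$ because $G=0$. The starting point is thus connected to the limit by Eq.~\eqref{jacobi}. The conservation law gives $Y^2+w^2=s^2$, so
\[
Y\cdot\Lambda_0=-\sqrt{w^2}=-\Delta .
\]
This is Eq.~\eqref{shift} with $n=\Lambda_0$. The starting point is therefore in the image of $\Phi$, with the rest-frame basis chosen as $L^{-1}\Lambda_A$. Equation \eqref{dipoles} then gives $\mm_1=\mm$. Points with $w\ne0$ are dense in the surface, so the equality extends by continuity.

On $\Sigma$ itself, Eqs.~\eqref{Delta} and \eqref{mdef} give
\begin{equation}\label{onsigma}
\mm^2=-p^2+\tfrac14R_{\mu\nu\alpha\beta}S^{\mu\nu}S^{\alpha\beta}.
\end{equation}
This combination is known as the denominator of the Dirac bracket for the rest-frame SSC, see, e.g., Ref.~\refcite{Ramond}. Every spacelike plane is the spin plane of a state obeying \eqref{bound}, since $s$ can be taken small. If Eq.~\eqref{flat} is first class, the polynomial $\langle a\wedge b,a\wedge b\rangle$ must therefore vanish on the open set of pairs $a,b$ that span a spacelike plane. It then vanishes identically, and polarization gives $R_{\mu\nu\alpha\beta}=0$. This proves (II).

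The correction to Eq.~\eqref{flat} starts at order S$^3$, just beyond the accuracy of Ref.~\refcite{Vines}. There is no conflict with the first-class property of Eq.~\eqref{flat} in the Levi--Steinhoff action,\cite{LeviSteinhoff,BenShahar} because that action has a different kinetic term.

\section{Canonical Hamiltonian and Induced Multipole Moments}

\subsection{The canonical gauge}

In the gauge $\Lambda_0=E_0(z)$, the frame reduces to a rotation matrix, $\Lambda_I=\Lambda_I{}^iE_i$. With $\omega_{\mu ab}=E_b\cdot\nabla_\mu E_a$, Eqs.~\eqref{theta} and \eqref{main} give
\begin{equation}\label{canon}
\theta|_\Sigma=P_\mu\,dz^\mu+\tfrac12S_{ij}\Lambda_K{}^i\,d\Lambda^{Kj},\qquad
P_\mu=p_\mu+\tfrac12\omega_{\mu ab}S^{ab}.
\end{equation}
This is the kinetic term of a point particle and a nonrelativistic top. With $S_i=\frac12\epsilon_{ijk}S_{jk}$, the nonzero brackets among $z$, $P$, and $S_i$ are
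\begin{equation}\label{brackets}
\{z^\mu,P_\nu\}=\delta^\mu_\nu,\qquad\{S_i,S_j\}=\epsilon_{ijk}S_k ,
\end{equation}
and $S_iS_i=s^2$.

It remains to check that the gauge can be reached and that these variables are coordinates. The formulas of Sec.~\ref{smooth} for $z$, $p$, $S$, $\Lambda_0$, and $\mm$ do not involve $\tilde\Lambda_I$. They are smooth also at $\tilde S=0$, where they give $z=\tilde z$, $p=\tilde p$, $S=0$, and $\Lambda_0=n$. For small spin, the implicit function theorem thus solves $\Lambda_0=E_0(z)$ for $n$.

The resulting map $(\tilde z,\tilde p,\tilde S)\mapsto(z,P,S_i)$ is the identity at zero spin, where its Jacobian is block triangular. The spin block is invertible because the map preserves the spin length. On a compact set of $(\tilde z,\tilde p)$, the map is therefore a diffeomorphism onto its image for sufficiently small $s$. The frames are related by the invertible map $L$. This proves (III).

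Let $z^0=t$ be a time function, and let $\tilde\M$ depend smoothly on $(\tilde z,\tilde p,\tilde S)$ and reduce to a positive constant at zero spin. The Hamiltonian $H(t,z^i,P_i,S_i)=-P_t$ is then determined by
\begin{equation}\label{ham}
p_ap^a+\M^2=0,\quad
p_a=E_a{}^\mu\left(P_\mu-\tfrac12\omega_{\mu bc}S^{bc}\right),\quad
S_{i0}=-\frac{S_{ij}\,p^j}{p^0+\mm}.
\end{equation}
At zero spin the $P_t$-derivative of the first equation is $2p^t\ne0$, so the future-directed solution continues uniquely to small spin. If the metric, the tetrad, and $\tilde\M$ are real analytic, then every step of the construction is analytic. The spin expansion of $H$ then has a nonzero radius of convergence.

\subsection{Couplings induced by the shift}

To evaluate Eq.~\eqref{ham}, one needs $\mm$ and $\M$ in terms of quantities at $z$. Define there
\begin{equation}
m^2=-p^2,\qquad \zeta=-S\cdot p/m^2,\qquad N=p\wedge\zeta,\qquad \hat S=S+N .
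\end{equation}
The bivector $\hat S$ is the projection of $S$ orthogonal to $p$. By Eq.~\eqref{dipoles}, $\zeta=-\Delta\Delta'e/m^2$ points back to the rest-frame center, so $\tilde z=\exp_z(\tau_*\zeta)$ for some $\tau_*$. From now on $\tau$ is the parameter along $\exp_z(\tau\zeta)$. Integrating $(\Delta\Delta')'=W$ once and twice gives
\begin{equation}\label{exactm}
\int_0^{\tau_*}W\,d\tau=m^2,\qquad
2\int_0^{\tau_*}\tau\,W\,d\tau=\frac{m^4}{\mm^2}.
\end{equation}

Let $\langle X,Z\rangle_k$ denote $\langle X,Z\rangle$ with $k$ derivatives $\zeta\cdot\nabla$ acting on the curvature only. The transport law gives $dp^2/d\tau=-2\langle DS/d\tau,S\rangle$, and hence
\begin{equation}
\frac{d}{d\tau}\left(p^2+\langle S,S\rangle\right)=\langle S,S\rangle_1 .
\end{equation}
It is therefore convenient to write $\tilde\M^2=m_0^2+\langle\tilde S,\tilde S\rangle+V$. Here $m_0$ may depend on $s$, and $V$ contains the remaining couplings. Equation \eqref{action} becomes, exactly,
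\begin{equation}\label{exactM}
\M^2=m_0^2+\langle S,S\rangle+\int_0^{\tau_*}\langle S(\tau),S(\tau)\rangle_1\,d\tau+V(\tilde z,\tilde p,\tilde S).
\end{equation}

These formulas can be expanded in the following scalars at $z$, each of order S$^{k+2}$:
\begin{equation}
A_k=\langle S,S\rangle_k,\quad B_k=\langle S,N\rangle_k,\quad C_k=\langle N,N\rangle_k,\quad
\hat A_k=A_k+2B_k+C_k .
\end{equation}
At linear order in curvature, one may put $S(\tau)=S+\tau N$ inside every curvature term. Taylor expansion of the curvature then yields
\begin{equation}\label{Wlin}
W=m^2+\sum_{k\ge0}\frac{\tau^k}{k!}\left[A_k+\frac{2(k+2)}{k+1}\tau B_k+\frac{k+4}{k+2}\tau^2C_k\right]+O(R^2).
\end{equation}
At this order Eq.~\eqref{exactm} reduces to $\mm^2=2\int_0^1(1-\tau)W\,d\tau$. For $V$ of at least linear order in curvature, the results to all orders in spin are
\begin{align}
\mm^2={}&m^2+\sum_{k\ge0}\frac{2}{k!}\bigg[\frac{A_k}{(k+1)(k+2)}+\frac{2B_k}{(k+1)(k+3)}\nonumber\\
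&\hspace{3.2cm}+\frac{C_k}{(k+2)(k+3)}\bigg]+O(R^2),\label{mlin}\\
\M^2={}&m_0^2+\sum_{k\ge0}\frac1{k!}\left[A_k+\frac{2k}{k+1}B_k+\frac{k}{k+2}C_k\right]\nonumber\\
&+\exp(\zeta\cdot\nabla)\,V(z,p,\hat S)+O(R^2).\label{Mlin}
\end{align}
For a metric that is only smooth, the sums are understood as asymptotic series.

Each curvature factor generated by the transport comes with at least two powers of the spin, so products of curvatures first matter at order S$^4$. To include them, write
\begin{equation}
V=(\kappa-1)\langle\tilde S,\tilde S\rangle+V_3+V_4+O(S^5).
\end{equation}
In vacuum $\kappa$ is the usual spin-induced quadrupole constant, equal to one for a black hole.\cite{Vines} The terms $V_3$ and $V_4$ are arbitrary covariant curvature couplings of order S$^3$ and S$^4$. They include the octupole, the hexadecapole, and intrinsic terms quadratic in curvature.

Introduce the vectors
\begin{equation}
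a_\mu=\tfrac12R_{\mu\nu\alpha\beta}\zeta^\nu S^{\alpha\beta},\qquad
b_\mu=\tfrac12R_{\mu\nu\alpha\beta}\zeta^\nu N^{\alpha\beta}.
\end{equation}
The transport law gives $p(\tau)=p-\tau a-\tau^2b/2+O(S^3)$. Equations \eqref{exactm} and \eqref{Wlin}, followed by one more integration of the transport law, give
\begin{align}
\tau_*&=1-\left(A_0+2B_0+\tfrac23C_0\right)/m^2+O(S^3),\\
\tilde S&=\hat S+\left[(\tau_*-1)\,p-\tfrac12a-\tfrac16b\right]\wedge\zeta+O(S^4).
\end{align}
Using $\langle v\wedge\zeta,\hat S\rangle=v\cdot(a+b)$ and $p\cdot(a+b)=B_0+C_0$, one finds at $\tilde z$
\begin{align}
\langle\tilde S,\tilde S\rangle&=\hat A_0+\hat A_1+\tfrac12\hat A_2-Q+O(S^5),\label{SS}\\
Q&=(a+b)\cdot\left(a+\tfrac13b\right)+\frac{2}{m^2}(B_0+C_0)\left(A_0+2B_0+\tfrac23C_0\right).
\end{align}
The integral in Eq.~\eqref{exactM} and the term $V_3$ start at order S$^3$, so their corrections with a further curvature factor are of order S$^5$. Altogether,
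\begin{align}
\mm^2={}&m^2+A_0+\tfrac43B_0+\tfrac13C_0+\tfrac13A_1+\tfrac12B_1+\tfrac16C_1+O(S^4),\label{m3}\\
\M^2={}&m_0^2+A_0+A_1+B_1+\tfrac13C_1+\tfrac12A_2+\tfrac23B_2+\tfrac14C_2\nonumber\\
&+(\kappa-1)\left(\hat A_0+\hat A_1+\tfrac12\hat A_2-Q\right)\nonumber\\
&+(1+\zeta\cdot\nabla)V_3+V_4+O(S^5),\label{M4}
\end{align}
with $V_3$ and $V_4$ evaluated on $(z,p,\hat S)$. In Eq.~\eqref{ham}, $\mm$ always appears together with one power of the spin. Equations \eqref{ham}, \eqref{m3}, and \eqref{M4} therefore give the canonical Hamiltonian through order S$^4$ in any spacetime, by algebraic iteration. For $\kappa=1$ the induced term $Q$, which is quadratic in curvature, drops out of $\M^2$.

Two checks are available. First, at order S$^2$ Eq.~\eqref{M4} reads
\[
\M^2=\tilde\M^2-2B_0-C_0=\tilde\M^2-R_{\mu\nu\alpha\beta}\,p^\mu\zeta^\nu\left(S^{\alpha\beta}+p^\alpha\zeta^\beta\right),
\]
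which is Eq.~(2.19) of Ref.~\refcite{Vines}. Second, Eq.~\eqref{jacobi} is elementary in a spacetime of constant curvature $K$. There $\Delta=\sqrt{\tilde m^2+Ks^2}\,\sin(\sqrt K r)/\sqrt K$ and $m^2=\tilde m^2-K\Delta^2$. The exact spin gauge constraint in de Sitter and anti-de Sitter space is thus
\begin{equation}
S_{\mu\nu}\left(p^\nu+\sqrt{-p^2+Ks^2}\;\Lambda_0{}^\nu\right)=0,\qquad s^2=\tfrac12S_{IJ}S_{IJ}.
\end{equation}
Together with Eq.~\eqref{dipoles}, this implies $s^2=\frac12S_{\mu\nu}S^{\mu\nu}+m^4\zeta^2/(m^2+Ks^2)$. In this case $B_0=-C_0=Km^2\zeta^2$ and $Q=K^2\zeta^2\left(\frac12S_{\mu\nu}S^{\mu\nu}+m^2\zeta^2\right)$. With these values, Eqs.~\eqref{m3} and \eqref{SS} reproduce the expansions of the exact $\mm^2$ and $Ks^2$.

The Hamiltonian \eqref{ham} describes a test body, to all PN orders. The identity \eqref{main} uses no field equation and can also be applied when the metric is varied, but no new PN order for comparable masses is derived here. All multipole couplings induced by the change of center are fixed by Eqs.~\eqref{exactm} and \eqref{exactM}. The passage to canonical variables thus adds no constants to a waveform model at any order in spin, and the universal relations among rest-frame multipoles discussed in Ref.~\refcite{Source} can be imposed directly on $V$.

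\begin{thebibliography}{99}

\bibitem{Source}
J.~Steinhoff, Spin effects on the dynamics of compact binaries, arXiv:1512.06768.

\bibitem{Mandal}
M.~K. Mandal, P.~Mastrolia, R.~Patil and J.~Steinhoff, \emph{JHEP} \textbf{03}, 130 (2023), arXiv:2209.00611; \emph{JHEP} \textbf{07}, 128 (2023), arXiv:2210.09176.

\bibitem{LeviYin}
M.~Levi and Z.~Yin, Completing the fifth PN precision frontier via the EFT of spinning gravitating objects, arXiv:2211.14018.

\bibitem{SteinhoffGauge}
J.~Steinhoff, Spin gauge symmetry in the action principle for classical relativistic particles, arXiv:1501.04951.

\bibitem{Pryce}
M.~H.~L. Pryce, \emph{Proc. R. Soc. Lond. A} \textbf{195}, 62 (1948); T.~D. Newton and E.~P. Wigner, \emph{Rev. Mod. Phys.} \textbf{21}, 400 (1949).

\bibitem{HansonRegge}
A.~J. Hanson and T.~Regge, \emph{Ann. Phys. (N.Y.)} \textbf{87}, 498 (1974).

\bibitem{VinesSteinhoff}
J.~Vines and J.~Steinhoff, Spin-multipole effects in binary black holes and the test-body limit, arXiv:1606.08832.

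\bibitem{Chung}
M.-Z. Chung, Y.-t. Huang, J.-W. Kim and S.~Lee, Complete Hamiltonian for spinning binary systems at first post-Minkowskian order, arXiv:2003.06600.

\bibitem{Barausse}
E.~Barausse, E.~Racine and A.~Buonanno, \emph{Phys. Rev. D} \textbf{80}, 104025 (2009), arXiv:0907.4745.

\bibitem{Vines}
J.~Vines, D.~Kunst, J.~Steinhoff and T.~Hinderer, \emph{Phys. Rev. D} \textbf{93}, 103008 (2016), arXiv:1601.07529.

\bibitem{Kunzle}
H.~P. K{\"u}nzle, \emph{J. Math. Phys.} \textbf{13}, 739 (1972).

\bibitem{LeviSteinhoff}
M.~Levi and J.~Steinhoff, \emph{JHEP} \textbf{09}, 219 (2015), arXiv:1501.04956.

\bibitem{KimLee}
J.-H. Kim and S.~Lee, Universality in relativistic spinning particle models, arXiv:2603.27353.

\bibitem{Ramond}
P.~Ramond, On the existence of constants of motion for multipolar test-body dynamics, arXiv:2611.31200.

\bibitem{WSL}
V.~Witzany, J.~Steinhoff and G.~Lukes-Gerakopoulos, \emph{Class. Quantum Grav.} \textbf{36}, 075003 (2019), arXiv:1808.06582.

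\bibitem{Witzany}
V.~Witzany, Spinning particle: Is Newton--Wigner the only way?, in \emph{The Sixteenth Marcel Grossmann Meeting} (World Scientific, 2023), p.~4010.

\bibitem{Gotay}
M.~J. Gotay, \emph{Proc. Amer. Math. Soc.} \textbf{84}, 111 (1982).

\bibitem{Dixon}
W.~G. Dixon, \emph{Proc. R. Soc. Lond. A} \textbf{314}, 499 (1970).

\bibitem{BenShahar}
M.~Ben-Shahar, \emph{JHEP} \textbf{03}, 108 (2024), arXiv:2311.01430.

\end{thebibliography}

\end{document}
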